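\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\arccot}{arccot}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\def\A{\mathcal A}\def\B{\mathcal B}\def\L{\mathcal L}\def\R{\mathbb R}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{Quantum walks of arbitrary mass and conformal mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove an asymptotic formula for the wave function of the one-dimensional quantum walk (Feynman checkers and anticheckers) that is uniform in the position, the time, and the mass at once. One Whittaker function describes the oscillations, the peak, the light cone, and the continuum limit. The error bound is sharp and its constant is absolute. The remaining case of a heavy slow particle is covered by a Bessel function. This strengthens the Airy and gamma formulae of Kuyanov, Drmota, Skopenkov, and Ustinov, whose constants depend on the mass and on a cutoff. We also prove their conjecture that bijectivity can be dropped from their two general theorems.
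\end{abstract}

\section{Introduction}

A lattice model of a quantum particle has to be controlled in two limits: large time and small lattice step. In the simplest model with real time, known as \emph{Feynman checkers} or the \emph{quantum walk}, the step enters only through its product with the mass. On the unit lattice, taking both limits together therefore requires formulae uniform in the mass $m$ as well as in the position $x$ and the time $t$.

For a fixed mass, much is known. The wave function oscillates between two peaks at $x/t=\pm\hat v$, where $\hat v=1/\sqrt{1+m^2}$, and decays outside them (A.~Ambainis et al.~\cite{ABNVW}). H.~Carteret et al.~\cite{CIR} described the transition by the Airy function, and T.~Sunada and T.~Tate~\cite{ST} proved error bounds in separate regions. M.~Skopenkov and A.~Ustinov~\cite{SU22,SU24} obtained uniform bounds between the peaks, and in the continuum limit away from the light cone. Recently F.~Kuyanov, M.~Drmota, M.~Skopenkov, and A.~Ustinov~\cite[Theorems~1--2]{KDSU} covered the whole plane by an Airy formula for $x/t\le1-\delta$ and a gamma formula for $x/t\ge\hat v+\delta$. Their constants depend on $m$ and $\delta$. As $m\to0$, the peak merges with the light cone, and these formulae break down.

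The two formulae come from general theorems on integrals whose phase has a derivative mapping a certain domain bijectively onto a half-plane \cite[Theorems~3--4]{KDSU}. It is conjectured at the end of that paper that bijectivity is unnecessary.

The wave function is a Jacobi function, so the literature on special functions is also relevant. Differential equations in which a turning point collides with a simple pole were reduced to the Whittaker equation by J.~Nestor~\cite{Nestor} and T.~M.~Dunster~\cite{D94}. A collision with a double pole was reduced to the Bessel equation by W.~Boyd and Dunster~\cite{BD}. See \cite{D99} for Jacobi polynomials of large degree, and \cite{GST} for Laguerre approximations at bounded degree. We need in addition to let the turning point escape to infinity, and we do not know an earlier estimate covering this whole range.

\subsection{Contributions}

Theorem~\ref{th-W} gives one formula for the whole plane and all masses, with an absolute constant and no cutoff. Its large parameter is $\lambda=x+t/\sqrt{1+m^2}$, and its error bound is sharp (Proposition~\ref{pr-sharp}). It contains the gamma formula of \cite{KDSU}, with the dependence on $m$ and $\delta$ made explicit (Corollary~\ref{cor-gamma}).

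Theorem~\ref{th-B} treats the range where $\lambda$ is much smaller than $x+t$. It is close to \cite{BD,D99}, and we prove it in the form needed here. Together, the two theorems give the error factor $(x+t)^{-2}$ for every mass.

Theorems~\ref{th-airy} and~\ref{th-gamma} prove the conjecture of \cite{KDSU}. The derivative only has to take values in a half-plane; it need not be injective, surjective, or free of critical points.

\subsection{Main idea}

\paragraph{The mass as a variable.} As a function of $s=\log(1+m^2)$, the wave function solves a Schr\"odinger equation. The action maps the upper half of a strip conformally onto a channel with a step. Removing one wall of the channel gives the corresponding domain for the Whittaker equation, and removing the other gives the one for the Bessel equation. This produces global changes of variable, in the spirit of \cite{KDSU}.

\paragraph{Boundary estimates.} We write the wave function exactly as $\A g+\B g'$, where $g$ is the main term. The coefficients $\A,\B$ are analytic in the whole strip, so it suffices to estimate them on its boundary, away from the pole and the turning point. Estimating such coefficients from a surrounding contour is an idea of Boyd~\cite{Boyd} and Dunster, Gil, and Segura~\cite{DGS}; see also \cite{D25}.

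\paragraph{Level curves.} In the general theorems we need no global change of variable. The half-plane condition makes the relevant level curve of the phase a graph, and a truncation of this graph is a contour of descent. The rest is local.

\subsection{Organization of the paper}

Sec.~\ref{sec-st} states the results on quantum walks, and Secs.~\ref{sec-W}--\ref{sec-B} prove them. Secs.~\ref{sec-airy}--\ref{sec-gamma} state and prove the general theorems and can be read independently. Three elementary lemmas are kept in Appendix~\ref{app}.

\section{Statements}\label{sec-st}

\subsection{Main notions}

For $m>0$ and integers $x,t\ge0$, put $E(p)=\arccos(\cos p/\sqrt{1+m^2})$ and
\[
\widetilde A_1=\frac{im}{2\pi}\int_{-\pi}^{\pi}\frac{e^{ipx-iE(p)t}\,dp}{\sqrt{m^2+\sin^2p}},\qquad
\widetilde A_2=\frac1{2\pi}\int_{-\pi}^{\pi}\Big(1+\frac{\sin p}{\sqrt{m^2+\sin^2p}}\Big)e^{ipx-iE(p)t}\,dp .
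\]
For $x+t+k$ even, $\widetilde A_k(x,t,m)$ is a component of the wave function of the walk. The other parity belongs to \emph{Feynman anticheckers}. Symmetries reduce the whole plane to the quadrant $x,t\ge0$; see \cite[Sec.~2]{KDSU}. Throughout, $k\in\{1,2\}$ and
\[
\kappa=\frac{t-x}2,\qquad\tau=\frac{t+x}2,\qquad\alpha=\frac k2,\qquad\mu=\frac{k-1}2 .
\]
We use only the exact solution \cite[Proposition~3]{SU24}:
\begin{equation}\label{eq-exact}
\widetilde A_k=i^{2-k}\frac{(-im)^{t-x}}{(1+m^2)^{t/2}}\binom{\tau+\alpha-1}{x}\,{}_2F_1\Big(\alpha-\kappa,1-\alpha-\kappa;1+x;-\frac1{m^2}\Big).
\end{equation}

\subsection{Main results}

Let $W_{\kappa,\mu}$ and $M_{\kappa,\mu}$ be the Whittaker functions \cite[\S13.14]{NIST}. Define $\zeta>0$ and the main term by
\begin{gather}
\int_0^\zeta\Big|\frac14-\frac\kappa z\Big|^{1/2}dz=\int_0^m\frac{|t^2-(1+n^2)x^2|^{1/2}}{1+n^2}\,dn,\label{eq-zeta}\\
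\Psi_k(x,t,m)=\frac{i^{x-t+2-k}\,\tau^\mu}{\Gamma(\kappa+\alpha)}\left(\frac{m^2(\zeta-4\kappa)}{\zeta\,((1+m^2)x^2-t^2)}\right)^{1/4}W_{\kappa,\mu}(\zeta).\notag
\end{gather}
Both integrals are elementary. The fraction in parentheses is extended by continuity at $x/t=\hat v$. For the walk itself, $W_{\kappa,\mu}$ is a Laguerre function: for instance, $\Psi_1$ is a positive multiple of $L_{(t-x-1)/2}(\zeta)$.

\begin{theorem}[Whittaker phenomenon]\label{th-W}
There is an absolute constant $C$ such that for each $m>0$ and all integers $x,t\ge0$ with $\lambda:=x+t/\sqrt{1+m^2}\ge C$,
\[
|\widetilde A_k-\Psi_k|\le\frac{C}{\lambda^2}\big(|\Psi_k|+|m\,\partial_m\Psi_k|\big).
\]
\end{theorem}

If $m\le1$ or $x\ge t/2$, then $\lambda\ge(x+t)/3$. In the remaining case, define $y>0$ and $\Phi_k$ by
\begin{gather}
\int_x^y\Big|1-\frac{x^2}{z^2}\Big|^{1/2}dz=\int_{\arcsin(x/t)}^{\arccot m}\Big|t^2-\frac{x^2}{\sin^2b}\Big|^{1/2}db,\label{eq-y}\\
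\Phi_k(x,t,m)=i^{x-t+2-k}\Big(\frac\tau\kappa\Big)^{\mu}\left(\frac{m^2(y^2-x^2)}{t^2-(1+m^2)x^2}\right)^{1/4}J_x(y).\notag
\end{gather}

\begin{theorem}[Bessel phenomenon]\label{th-B}
There is an absolute constant $C$ such that for each $m\ge1$ and all integers $t\ge C$ and $0\le x\le t/2$,
\[
|\widetilde A_k-\Phi_k|\le\frac{C}{t^2}\big(|\Phi_k|+|m\,\partial_m\Phi_k|\big).
\]
\end{theorem}

The derivative is present because the main term has zeros. To measure its size, introduce the local frequency with respect to $\log m$:
\[
N:=1+\frac{m\,|t^2-(1+m^2)x^2|^{1/2}}{1+m^2}+\Big(\frac{m^2x}{1+m^2}\Big)^{2/3}.
\]
Note that $N=O(1+\lambda)$.

\begin{corollary}\label{cor-rel}
Under the assumptions of Theorem~\ref{th-W}, with absolute constants:
\begin{itemize}
\item[(a)] $|\widetilde A_k-\Psi_k|=O(N/\lambda^2)\max_{m\le n\le me^{1/N}}|\Psi_k(x,t,n)|$;
\item[(b)] if $(1+m^2)x^2\ge t^2$, then $\widetilde A_k=\Psi_k\,(1+O(N/\lambda^2))$.
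\end{itemize}
Under the assumptions of Theorem~\ref{th-B}, part (a) holds with $\Phi_k,t$ in place of $\Psi_k,\lambda$.
\end{corollary}

Thus the error relative to the local amplitude is always $O(1/\lambda)$. For fixed $m$ it is $O(t^{-4/3})$ at the peak, where the bound of \cite[Theorem~1]{KDSU} amounts to $O(t^{-7/6})$. In the continuum limit, when $m/\varepsilon$, $\varepsilon x$, $\varepsilon t$ are fixed, it is $O(\varepsilon^2)$, including on the light cone. The simpler main term of \cite[Theorem~2]{SU24} comes with an error $O(\varepsilon)$ whose constant blows up there.

\begin{corollary}\label{cor-gamma}
Let $(1+m^2)x^2>t^2$, and let $L$ be the part of the right side of \eqref{eq-zeta} coming from those $n$ for which $(1+n^2)x^2>t^2$. If $\lambda,L\ge C$, then, with absolute constants and $0^0:=1$,
\[
\widetilde A_k=\frac{i^{x-t+2-k}\,\tau^\mu\sqrt m}{((1+m^2)x^2-t^2)^{1/4}}\cdot\frac{(|\kappa|/e)^\kappa\,e^{-L}}{\Gamma(\kappa+\alpha)}\Big(1+O\Big(\frac1\lambda+\frac1L\Big)\Big).
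\]
\end{corollary}

For fixed $m$ and $x/t\ge\hat v+\delta$, both $\lambda$ and $L$ have order $x+t$, and we recover \cite[Theorem~2]{KDSU}.

\begin{proposition}[Sharpness]\label{pr-sharp}
For each large enough $x$ and each $t\ge3x$, the two sides of the inequality in Theorem~\ref{th-W} agree up to an absolute factor as $m\to\infty$. In particular, $\lambda^{-2}$ can be replaced neither by $o(\lambda^{-2})$ nor by $(x+t)^{-2}$.
\end{proposition}

\subsection{Notation and conventions}

We write $H^+$ for the upper half-plane, $[f,g]=fg'-f'g$ for the Wronskian, and $\{\zeta,s\}$ for the Schwarzian derivative. An analytic function is \emph{real analytic} if it commutes with complex conjugation. Roots and logarithms are principal, and $\Im\log z=\pi$ for $z<0$. The letters $C,c$ denote positive constants that may change from line to line. In Secs.~\ref{sec-W}--\ref{sec-B} they are absolute, as are the constants in $O(\cdot)$.

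We use two classical facts from \cite{Duren}. An analytic function on a convex domain is injective if its derivative has positive real part (Noshiro--Warschawski). If $\zeta$ is injective in a disk of radius $r$, then at the center $\zeta''/\zeta'=O(1/r)$ and $\{\zeta,s\}=O(1/r^2)$; if $\zeta$ has no zeros in the disk, then also $\zeta'/\zeta=O(1/r)$ (Koebe's estimates).

\section{Whittaker phenomenon}\label{sec-W}

Until Sec.~\ref{sec-Wproof}, the numbers $x,t$ are real, $t>x>0$, and $t-x\notin\mathbb Z$.

\subsection{Conformal change of variable}

Let $S=\{|\Im s|<\pi\}$, $S^+=S\cap H^+$, $\ell=\R+i\pi$, and $s_0=2\log(t/x)$. Put
\[
q(s)=\frac{x^2e^s-t^2}{4(e^s-1)},\qquad Q(\zeta)=\frac14-\frac\kappa\zeta,\qquad
\xi(s)=\int_0^s\sqrt q,\qquad\Xi(\zeta)=\int_0^\zeta\sqrt Q .
\]

\begin{lemma}[Change of variable]\label{lm-zeta}
The map $\Xi$ takes $H^+$ bijectively to $\Omega=H^+\setminus\{\Re\xi\ge0,\ \Im\xi\le\pi\kappa\}$, and $\xi$ takes $S^+$ bijectively to $\Omega\cap\{\Im\xi<\pi t/2\}$. The function $\zeta=\Xi^{-1}\circ\xi$ extends to a real analytic function on $\overline S$, injective in $S$, with $\zeta(0)=0$ and $\zeta'(0)=\tau$. At $s=\log(1+m^2)$ it satisfies \eqref{eq-zeta}. Moreover,
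\begin{equation}\label{eq-lim}
\begin{aligned}
\zeta'&\to t,&\zeta/2-\kappa\log(-\zeta)-ts/2&\to\tau\log\tau-t\log t+\kappa&&\text{as }\Re s\to-\infty,\\
\zeta'&\to x,&\zeta/2-\kappa\log\zeta-xs/2&\to x\log x-\tau\log\tau+\kappa&&\text{as }\Re s\to+\infty.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
We have $\Im q>0$ in $S^+$ and $\Im Q>0$ in $H^+$. So the roots lie in the first quadrant, and both maps are injective. Differentiation shows that for $0<s<s_0$ and $0<\varphi<\pi/2$,
\[
\xi=i\big(t\arctan tw-x\arctan xw\big),\quad w=\sqrt{\tfrac{e^s-1}{t^2-x^2e^s}};\qquad
\Xi(4\kappa\sin^2\varphi)=i\kappa(2\varphi+\sin2\varphi).
\]
Thus $\xi(s_0)=\Xi(4\kappa)=i\pi\kappa$. By the signs of $q$ and $Q$, both maps take $\R$ onto the broken line $\partial\Omega$. Since $q>0$ on $\ell$ and $\sqrt q\to t/2$ as $\Re s\to-\infty$, we get $\xi(\ell)=\R+i\pi t/2$. Both maps tend to infinity at infinity, so their images are as stated. Hence $\zeta$ maps $S^+$ into $H^+$ and $\R$ onto $\R$, and it extends by reflection. The identity $\zeta'^2Q(\zeta)=q$ gives $\zeta'(0)$, the limits of $\zeta'$, and \eqref{eq-zeta}.

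Continuing the explicit formulae, we find, up to $o(1)$,
\begin{align*}
\xi&=ts/2+\tau\log\tau+\kappa\log\kappa-t\log t,&\Xi&=\zeta/2-\kappa\log(-\zeta)+\kappa\log\kappa-\kappa&&\text{at }-\infty,\\
\xi-i\pi\kappa&=xs/2+x\log x-\tau\log\tau+\kappa\log\kappa,&\Xi-i\pi\kappa&=\zeta/2-\kappa\log\zeta+\kappa\log\kappa-\kappa&&\text{at }+\infty.
\end{align*}
This proves \eqref{eq-lim}.
\end{proof}

\subsection{Transfer matrix}

The substitution $u=e^{-s}$ turns the equation
\begin{equation}\label{eq-f}
f''=(q+r)f,\qquad r(s)=\frac{\alpha(\alpha-1)}{4\sinh^2(s/2)},
\end{equation}
into a Fuchsian one with exponents $\pm x/2$ at $0$, $\alpha$ and $1-\alpha$ at $1$, and $\pm t/2$ at $\infty$. So it has the solutions
\begin{align*}
f_+&=\frac{\Gamma(\alpha+\tau)}{\Gamma(1+x)}\,e^{-xs/2}(1-e^{-s})^\alpha\,{}_2F_1(\alpha-\kappa,\alpha+\tau;1+x;e^{-s}),\\
f_0&=e^{-xs/2}(1-e^{-s})^\alpha\,{}_2F_1(\alpha-\kappa,\alpha+\tau;k;1-e^{-s}).
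\end{align*}
The equation is invariant under $(x,t,s)\mapsto(t,x,-s)$. Let $f_-$ be the image of $f_+$ under this symmetry. We continue $f_+,f_0$ to $S^+$ from $s>0$, and $f_-$ from $s<0$. The functions
\[
g_+=\frac{\tau^\mu W_{\kappa,\mu}(\zeta)}{\sqrt{\zeta'}},\qquad
g_-=\frac{\tau^\mu W_{-\kappa,\mu}(-\zeta)}{\sqrt{\zeta'}},\qquad
g_0=\frac{M_{\kappa,\mu}(\zeta)}{\tau^{\mu}\sqrt{\zeta'}}
\]
solve $g''=(q+\tilde r)g$ with $\tilde r=\alpha(\alpha-1)(\zeta'/\zeta)^2-\frac12\{\zeta,s\}$. For integer $x,t$, Pfaff's transformation applied to \eqref{eq-exact} and the identity $\zeta'^2=q/Q$ give
\begin{equation}\label{eq-Afg}
\widetilde A_k=\frac{i^{x-t+2-k}}{\Gamma(\kappa+\alpha)}\,f_+(s),\qquad
\Psi_k=\frac{i^{x-t+2-k}}{\Gamma(\kappa+\alpha)}\,g_+(s),\qquad s=\log(1+m^2).
\end{equation}

\begin{lemma}[Wronskians]\label{lm-wr}
In $S^+$ we have
\[
[f_+,f_0]=\frac1{\Gamma(\alpha-\kappa)},\qquad[f_0,f_-]=\frac{e^{i\pi\alpha}}{\Gamma(\alpha+\kappa)},\qquad[f_+,f_-]=e^{i\pi\kappa}\tau^{2\mu},
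\]
and the same formulae hold for $g_+,g_0,g_-$.
\end{lemma}

\begin{proof}
As $s\to+\infty$, we have $f_0\sim\Gamma(x)e^{xs/2}/(\Gamma(\alpha-\kappa)\Gamma(\alpha+\tau))$ by \cite[\S15.4(ii)]{NIST}. This gives the first formula. The second follows by the symmetry, since $f_0\sim s^\alpha=e^{i\pi\alpha}(-s)^\alpha$ at $0$. For $s=\sigma+i\pi$ and $\sigma\to-\infty$, we have \cite[\S15.8(i)]{NIST}
\[
f_+\sim\frac{\Gamma(t)\,e^{-i\pi x/2-t\sigma/2}}{\Gamma(1-\alpha+\tau)},\qquad f_-\sim\frac{\Gamma(\alpha+\tau)\,e^{i\pi t/2+t\sigma/2}}{\Gamma(1+t)},
\]
which gives the third. For $g$, argue in the same way with $W_{\kappa,\mu}\sim\zeta^\kappa e^{-\zeta/2}$ and $M_{\kappa,\mu}\sim\zeta^{-\kappa}e^{\zeta/2}/\Gamma(\alpha-\kappa)$.
\end{proof}

So the two triples satisfy the same linear relation. For $f$ it reads
\begin{equation}\label{eq-rel}
\tau^{2\mu}f_0=\frac{e^{i\pi(\alpha-\kappa)}}{\Gamma(\alpha+\kappa)}f_++\frac{e^{-i\pi\kappa}}{\Gamma(\alpha-\kappa)}f_- .
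\end{equation}
Hence one matrix $T(s)$ takes the column $(g_j,g_j')$ to $(f_j,f_j')$ for all $j\in\{+,0,-\}$. Let $(\A,\B)$ be its first row, so that $f_j=\A g_j+\B g_j'$. We have
\begin{equation}\label{eq-T}
T'=\begin{pmatrix}0&1\\q+r&0\end{pmatrix}T-T\begin{pmatrix}0&1\\q+\tilde r&0\end{pmatrix}.
\end{equation}

\begin{lemma}[Analyticity]\label{lm-an}
The functions $\A,\B$ extend to real analytic functions on $\overline S$ of at most exponential growth, and $\B(0)=0$.
\end{lemma}

\begin{proof}
Since $2\kappa\notin\mathbb Z$, the Wronskians are nonzero, so any two indices $j$ determine $T$. For $s>0$ the functions $f_+,f_0,g_+,g_0$ are real. For $s<0$ the functions $f_-,g_-,e^{-i\pi\alpha}f_0,e^{-i\pi\alpha}g_0$ are real. So $T$ is real on $\R\setminus\{0\}$ and extends to $\overline S\setminus\{0\}$ by reflection.

Near $0$, the functions $f_0,g_0,sg_0'$ are $O(|s|^\alpha)$, and $f_+,g_+,sg_+'$ are $O(|s|^{1-\alpha}\log|s|^{-1})$, with constants depending on $x,t$. By Cramer's rule, $\A$ and $\B$ grow at most logarithmically, so the singularity is removable. Now $f_0=\A g_0+\B g_0'$ and $g_0'\sim\alpha s^{\alpha-1}$ force $\B(0)=0$. Finally, for fixed $x,t$, the coefficients of \eqref{eq-T} are bounded for large $|\Re s|$.
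\end{proof}

\subsection{Boundary behavior}

For real $\sigma$, put
\[
\Lambda(\sigma)=\sqrt{q(\sigma+i\pi)}=\frac12\sqrt{\frac{x^2e^\sigma+t^2}{e^\sigma+1}},\qquad\text{so that}\quad
\frac{\Lambda'}\Lambda=\frac12\Big(\frac1{1+e^{s_0-\sigma}}-\frac1{1+e^{-\sigma}}\Big)\in\Big[-\frac12,0\Big].
\]

\begin{lemma}[Boundary estimate]\label{lm-bd}
We have $r,\tilde r=O(1)$ on $\ell$. There is an absolute constant $\Lambda_0$ such that $\A=1+O(\Lambda^{-2})$, $\B=O(\Lambda^{-2})$, and $T=O(\Lambda)$ at each point $\sigma+i\pi$ with $\Lambda=\Lambda(\sigma)\ge\Lambda_0$.
\end{lemma}

\begin{proof}
As functions of $\xi$, both $q^{1/4}f_j$ and $q^{1/4}g_j$ solve equations $\phi''=(1+\psi)\phi$, with potentials $\psi_f$ and $\psi_g$ given by \eqref{eq-psi}.

\emph{The potential $\psi_f$.} On $\ell$ we have $r=\alpha(1-\alpha)/(4\cosh^2(\sigma/2))\in[0,1/16]$. Both $r$ and $(\log q)''$ are $O(1)$ and have absolute integrals $O(1)$ over $\ell$. Also $(\log q)'^2\le2|\Lambda'|/\Lambda$. As $\Lambda$ decreases, we get
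\[
\psi_f=O(\Lambda^{-2}),\qquad\int_{-\infty}^\sigma|\psi_f|\,\Lambda\,d\sigma=O(1/\Lambda(\sigma)).
\]

\emph{The potential $\psi_g$.} It can be computed from the Whittaker equation, with $P=Q$ and $R=\alpha(\alpha-1)/\zeta^2$ in \eqref{eq-psi}. By scaling, $(\xi-i\pi\kappa)^2\psi_g$ is a function of $\xi/\kappa$ not depending on $x,t$. It is bounded near $i\pi\kappa$, where $\xi-i\pi\kappa$ has order $(\zeta-4\kappa)^{3/2}$, and near infinity, where $\xi\sim\zeta/2$. Therefore
\begin{equation}\label{eq-psig}
\psi_g=O(|\xi-i\pi\kappa|^{-2})\qquad\text{for }\Im\xi\ge\pi\kappa .
\end{equation}
On $\ell$ we have $\xi-i\pi\kappa=X+i\pi x/2$, where $X$ is real and $X'=\Lambda$. We claim that
\begin{equation}\label{eq-dist}
x+\max(-X,0)\ge c\Lambda .
\end{equation}
If $\sigma\ge s_0-1$, then $\Lambda\le\sqrt e\,\Lambda(s_0)\le\sqrt e\,x$. Next, $X(s_0)<0$ because $\Im\sqrt q>0$ on the segment from $s_0$ to $s_0+i\pi$. So for $\sigma\le s_0-1$ we have $-X\ge\int_\sigma^{\sigma+1}\Lambda\ge\Lambda/\sqrt e$. This proves \eqref{eq-dist}.

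Hence $\psi_g=O(\Lambda^{-2})$ on the two rays leaving $\xi(\sigma+i\pi)$ in the directions $-1$ and $e^{i\pi/4}$. The integral of $|\psi_g|$ over the first ray is $O(1/\Lambda)$. In particular, $\tilde r=r+q(\psi_g-\psi_f)=O(1)$ on $\ell$.

\emph{The solutions $f_-,g_-,g_+$.} The first two decay along the first ray, and $g_+$ decays along the second one. By Lemma~\ref{lm-LG}, their logarithmic derivatives in $s$ equal
\begin{equation}\label{eq-logder}
\mp\Lambda-\frac{\Lambda'}{2\Lambda}+O(1/\Lambda),
\end{equation}
where the upper sign refers to the index $+$. By the same lemma, $f_-/g_-$ equals $1+O(1/\Lambda)$ times its limit at $-\infty$. By \eqref{eq-lim} and Stirling's formula, this limit is
\[
\frac{\Gamma(\alpha+\tau)}{\tau^\mu(\tau/e)^\tau}\cdot\frac{\sqrt t\,(t/e)^t}{\Gamma(1+t)}=1+O(1/t)=1+O(1/\Lambda).
\]

\emph{The solution $f_+$.} Here we use positivity, since $\Lambda$ may become small further to the right. On $\ell$, the function $e^{i\pi x/2}f_+$ is real, decays at $+\infty$, and solves an equation with positive potential. So it is positive and decreasing. Thus $z=-f_+'/f_+$ is positive and satisfies $z'=z^2-\Lambda^2-r$. We have $z\le\Lambda+1/4$, since otherwise $z$ would blow up to the right. Put $z_0=\Lambda+\Lambda'/(2\Lambda)$. Then
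\[
(z-z_0)'=(z+z_0)(z-z_0)+O(1),
\]
and $z+z_0\ge\Lambda(\sigma)/2$ on $[\sigma,\sigma+1]$ if $\Lambda_0$ is large. Integrating backwards from $\sigma+1$ gives $z-z_0=O(\Lambda e^{-\Lambda/2}+1/\Lambda)$ at $\sigma$. So \eqref{eq-logder} holds for $f_+$ too, and Lemma~\ref{lm-coef} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{th-W} and its consequences}\label{sec-Wproof}

\begin{proof}[Proof of Theorem~\ref{th-W}]
Fix a real $s_*$ with $\Lambda_*:=\Lambda(s_*)\ge\Lambda_0$. We claim that
\begin{equation}\label{eq-wt}
|\A-1|+|\B|\le C\Lambda_*^{-2}e^{C|\sigma-s_*|}\qquad\text{at }\sigma\pm i\pi .
\end{equation}
If $\Lambda(\sigma)\ge\Lambda_0$, this follows from Lemma~\ref{lm-bd} and $\Lambda(\sigma)\ge\Lambda_*e^{-|\sigma-s_*|/2}$. Otherwise, take $\sigma_1\in[s_*,\sigma)$ with $\Lambda(\sigma_1)=\Lambda_0$. Then $T(\sigma_1+i\pi)=O(1)$, and the coefficients of \eqref{eq-T} are $O(1)$ on $\ell$ to the right of this point. Gronwall's inequality gives $|T|\le Ce^{C(\sigma-\sigma_1)}$. Since $\Lambda_*\le\Lambda_0e^{(\sigma_1-s_*)/2}$, we get \eqref{eq-wt} again.

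The functions $(\A-1)e^{-(s-s_*)^2}$ and $\B\coth(s/4)\,e^{-(s-s_*)^2}$ are analytic in $\overline S$ and vanish at infinity, by Lemma~\ref{lm-an}. On $\partial S$ they are $O(\Lambda_*^{-2})$, because $|\coth(s/4)|=1$ there. By the maximum principle, at $s_*\ne0$ we have
\begin{equation}\label{eq-main}
|f_\pm-g_\pm|\le C\Lambda_*^{-2}\big(|g_\pm|+|\tanh(s_*/4)\,g_\pm'|\big).
\end{equation}

The symmetry $(x,t,s,\zeta)\mapsto(t,x,-s,-\zeta)$ preserves $\Lambda$ and exchanges the indices $\pm$. So \eqref{eq-main} for $f_+$ and $s_*>0$ holds also when $x>t$. Now let $(x,t)$ tend to an integer point. The functions $\zeta/\tau$ are injective and normalized in $S$, so they form a normal family. They converge for $s>0$ by \eqref{eq-zeta}. Hence they converge together with their derivatives to an injective limit, and \eqref{eq-main} passes to the limit.

It remains to use \eqref{eq-Afg}. At $s=\log(1+m^2)$ we have $\Lambda\ge c\lambda$, $m\partial_m=2(1-e^{-s})\partial_s$, and $\tanh(s/4)\le1-e^{-s}$.
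\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-rel}]
(a) By Koebe's estimates, $(1-e^{-s})^2\tilde r=O(1)$ for $s>0$. So $G=\Psi_k$, as a function of $\log m$, satisfies
\[
G''=(P+O(1))\,G+O(1)\,G',\qquad P=\frac{m^2((1+m^2)x^2-t^2)}{(1+m^2)^2}.
\]
By the definition of $N$, we have $P=O(N^2)$ on the interval $[\log m,\log m+1/N]$. On its initial part of length $h=c/N$, use the inequality $\max|G'|\le2h^{-1}\max|G|+h\max|G''|$. For small $c$ it gives $G'=O(N)\max|G|$, and (a) follows. For $\Phi_k$, the equation has the same form by Koebe's estimates for the injective map $y$ of Lemma~\ref{lm-y} below.

(b) The function $V=W_{\kappa,\mu}(\zeta)/\sqrt\zeta$ solves $(\zeta\partial_\zeta)^2V=(\zeta^2Q+\mu^2)V$ and decays at infinity. So it is positive and decreasing for $\zeta>0$, $\zeta\ge4\kappa$. We have $g_+=\tau^\mu V\sqrt{\zeta/\zeta'}$, and $m\partial_m\log(\zeta/\zeta')=O(1)$ by Koebe's estimates. Hence the maximum in (a) is $O(|\Psi_k(x,t,m)|)$.
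\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-gamma}]
We have $L=\int_{\max(4\kappa,0)}^\zeta\sqrt Q=\zeta/2-\kappa\log\zeta+\kappa\log|\kappa|-\kappa+o(1)$ as $\zeta\to+\infty$. The scaling argument for \eqref{eq-psig} gives $\psi_g=O(L^{-2})$ on this ray, for each sign of $\kappa$. By Lemma~\ref{lm-LG},
\[
(4Q)^{1/4}W_{\kappa,\mu}(\zeta)=(|\kappa|/e)^\kappa e^{-L}(1+O(1/L)).
\]
Substitute this into Corollary~\ref{cor-rel}(b).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr-sharp}]
By \eqref{eq-lim} and Stirling's series,
\[
\lim_{m\to\infty}\frac{\widetilde A_k}{\Psi_k}=\frac{\Gamma(\alpha+\tau)}{\tau^\mu(\tau/e)^\tau}\cdot\frac{\sqrt x\,(x/e)^x}{x!}=1-\frac1{12x}+\frac{c_k}\tau+O(x^{-2}),
\]
where $c_1=-1/24$ and $c_2=1/12$. Since $\tau\ge2x$, this differs from $1$ by at least $1/(25x)$ for large $x$. On the other hand, $\lambda\to x$ and $m\partial_m\Psi_k/\Psi_k\to-x$. So the right side in Theorem~\ref{th-W}, divided by $|\Psi_k|$, tends to $C(1+x)/x^2$.
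\end{proof}

\section{Bessel phenomenon}\label{sec-B}

Let $x,t$ be real, $0<x\le t/2$, and $t-x\notin\mathbb Z$. We use the variable $\beta$ with $e^{-s}=\sin^2\beta$, so that $m=\cot\beta$. The lower half of the strip $\Pi=\{0<\Re\beta<\pi/2\}$ corresponds to $S^+$.

\subsection{Conformal change of variable}

Put $\nu=\sqrt{t^2-x^2/\sin^2\beta}$, $\eta(\beta)=\int_{\arcsin(x/t)}^\beta\nu$, and $K(y)=\int_x^y\sqrt{1-x^2/z^2}\,dz$.

\begin{lemma}[Change of variable]\label{lm-y}
The function $y=K^{-1}\circ\eta$ extends from $\Pi\cap H^+$ to an odd injective real analytic function in the strip $|\Re\beta|<\pi/2$, and it satisfies \eqref{eq-y}. As $\Im\beta\to\pm\infty$, the difference $y-t\beta$ has purely imaginary limits.
\end{lemma}

\begin{proof}
As in Lemma~\ref{lm-zeta}, the map $K$ takes the first quadrant bijectively onto
\[
\{\Re\eta>-\pi x/2\}\setminus\{\Re\eta\ge0,\ \Im\eta\le0\},
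\]
and $\eta$ takes $\Pi\cap H^+$ bijectively onto the part of this domain where $\Re\eta<\pi\kappa$. Both send the imaginary half-axis onto the line $\Re\eta=-\pi x/2$. So $y$ preserves both axes and extends by two reflections. At infinity, $K=y-\pi x/2+o(1)$ and $\eta=t\beta-\pi x/2+i\,\mathrm{const}+o(1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{th-B}}

In $\Pi$, define
\begin{gather*}
F_0=\frac{\sqrt{\tan\beta}\,f_+}{\Gamma(\alpha+\kappa)},\qquad
F_-=\frac i\pi\,\Gamma(1-\alpha+\kappa)\,e^{-i\pi\kappa}\sqrt{\tan\beta}\,f_-,\qquad F_+(\beta)=\overline{F_-(\bar\beta)},\\
(G_0,G_+,G_-)=(\tau/\kappa)^\mu\sqrt{y/y'}\;\big(J_x(y),H^{(1)}_x(y),H^{(2)}_x(y)\big).
\end{gather*}
Then $\widetilde A_k$ and $\Phi_k$ are $F_0$ and $G_0$ times the same factor $i^{x-t+2-k}/\sqrt{\tan\beta}$. Equation \eqref{eq-f} becomes
\[
F''=\Big(-\nu^2-\frac1{4\sin^2\beta}+\frac{4\mu^2-1/4}{\cos^2\beta}\Big)F .
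\]
The imaginary part of \eqref{eq-rel} for $s>0$ gives $F_0=(F_++F_-)/2$, and likewise $G_0=(G_++G_-)/2$. By Lemma~\ref{lm-wr} and the Wronskian of Bessel functions,
\[
[F_0,F_-]=[G_0,G_-]=-\frac{2i}\pi\Big(\frac\tau\kappa\Big)^{2\mu}.
\]
So there are $\A,\B$ with $F_j=\A G_j+\B G_j'$ for all three $j$. They are real on $(0,\pi/2)$.

\emph{Analyticity.} As $\Im\beta\to-\infty$, both $F_-$ and $G_-$ are asymptotic to positive multiples of $e^{i\pi(2x+1)/4-it\beta}$; for $G_-$ we use Lemma~\ref{lm-y}. Their equations are real on the imaginary axis. So on its negative half both are $e^{i\pi(2x+1)/4}$ times real functions. Both $F_0$ and $G_0$ are $\beta^{x+1/2}$ times even real analytic functions. Hence $\A$ is real and $\B$ is imaginary on the imaginary axis. By reflection, they extend to an even and an odd function in the punctured strip $|\Re\beta|<\pi/2$. The exponents at $0$ are $1/2\pm x$, so Cramer's rule shows that $\A$ and $\B/\beta$ are bounded near $0$, hence analytic. As in Lemma~\ref{lm-an}, they grow at most exponentially for $|\Re\beta|\le\pi/3$.

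\emph{Boundary estimate.} On the line $\Re\beta=\pi/3$ we have $|x/(t\sin\beta)|^2\le1/3$. So $|\nu|$ has order $t$ and $|\arg\nu|<\pi/6$. As $|\Im\beta|$ grows, $\Re\eta$ decreases to $\pi t/3-\pi x/2\ge\pi t/12$. Hence $|\eta|\ge ct(1+|\Im\beta|)$.

Use $\mp i\eta$ as the variable $\xi$ in \eqref{eq-psi}. For $F$, the potential is $O(t^{-2}e^{-2|\Im\beta|})$. For $G$, it is $O(|\eta|^{-2})$ in the half-plane $\Re\eta\ge0$, by the scaling argument used for \eqref{eq-psig}. Both are $O(t^{-2})$ on the line and have absolute integrals $O(1/t)$. By Lemma~\ref{lm-LG}, both $F_\pm'/F_\pm$ and $G_\pm'/G_\pm$ equal $\pm i\nu-\nu'/(2\nu)+O(1/t)$, and
\[
F_\pm/G_\pm=\rho\,(1+O(1/t)).
\]
Here $\rho>0$ is the limit of $F_-/G_-$ at $-i\infty$, which is also the limit of $F_+/G_+$ at $+i\infty$. The first part of Lemma~\ref{lm-coef} gives $\rho=1+O(1/t)$. The second part then gives $\A=1+O(t^{-2})$ and $\B=O(t^{-2})$ on the line. By parity, the same holds for $\Re\beta=-\pi/3$.

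\emph{Conclusion.} The maximum principle for $(\A-1)e^{\beta^2}$ and $\B e^{\beta^2}/\beta$ shows that $\A=1+O(t^{-2})$ and $\B=O(\beta t^{-2})$ for $0<\beta\le\pi/4$. Since $m\partial_m=-\sin\beta\cos\beta\,\partial_\beta$, this is the required bound. Integer $x,t$, including $x=0$, are reached by a limit as in Sec.~\ref{sec-Wproof}.\qed

\section{Airy phenomenon}\label{sec-airy}

\subsection{General Airy phenomenon}

From now on, the notation of Secs.~\ref{sec-W}--\ref{sec-B} is dropped, and constants may depend on the given functions and on $v^\pm$. Let $U=\{0<\Re p<\pi,\ \Im p>0\}$.

\begin{theorem}\label{th-airy}
Let $D\supset\partial U$ be a simply connected $2\pi$-periodic domain, symmetric in both axes. Let $a$ and $\omega$ be real analytic and $2\pi$-periodic in $D$, with $a$ even and $\omega$ odd. Assume that $\Im\omega'<0$ in $D\cap U$. Put $\hat v=\omega'(0)$, and let $V^+$ be the lower limit of $\Re\omega(p)/\Re p$ as the distance from $p\in D\cap U$ to $\partial D\cap U$ tends to zero ($V^+=+\infty$ if $D=\mathbb C$).

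Then for $0\le v<V^+$ the equation $\omega'(p)=v$ has a unique solution $\hat p\in\partial U$. For integers $x,t$ with $t>0$ and $0\le v=x/t\le v^+<V^+$,
\[
\frac1{2\pi}\int_{-\pi}^\pi a(p)e^{ipx-i\omega(p)t}dp=
\begin{cases}
t^{-1/3}\Ai(-\theta t^{2/3})\,h\,a(\hat p)+O(t^{-3/2}),&v\le\hat v,\\
t^{-1/3}\Ai(-\theta t^{2/3})\,h\,\big(a(\hat p)+O(t^{-1})\big),&v\ge\hat v.
\end{cases}
\]
Here $\theta=\sgn(\hat v-v)\,|\frac32(v\hat p-\omega(\hat p))|^{2/3}$, and $h=|4\theta|^{1/4}|\omega''(\hat p)|^{-1/2}$ is extended by continuity at $\hat v$.
\end{theorem}

This is \cite[Theorem~3]{KDSU} without the requirement that $\omega'$ be a bijection onto the lower half-plane. The sign condition cannot be omitted as well: for $\omega=\sin2p$ and $a=1$, the integral vanishes for all odd $x$.

\subsection{Contour of descent}

Put $\L(p)=\L_v(p)=vp-\omega(p)$ and write $p=X+iy$.

\begin{lemma}[Derivative]\label{lm-ad}
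The function $\omega'$ is real on $\partial U$ and strictly decreases counterclockwise. We have $\omega''\ne0$ on $\partial U\setminus\{0,\pi\}$, $\omega'''(0)<0$, $\hat v>0>\omega'(\pi)$, and $\omega'(+i\infty)\ge V^+$.
\end{lemma}

\begin{proof}
Reality follows from the symmetries. The claims on monotonicity, $\omega''$, and $\omega'''$ follow from $\Im\omega'<0$ and the Taylor expansion at a point of $\partial U$. The signs of $\hat v$ and $\omega'(\pi)$ follow from $\int_0^\pi\omega'=0$. This much is as in \cite[Lemma~1]{KDSU}.

Assume that $c_0=\omega'(+i\infty)$ is finite. Take the largest $b\in[0,\pi]$ such that the half-strip $\{0<X<b,\ y>0\}$ lies in $D$. If $b>0$, then Lemma~\ref{lm-strip} for $f(z)=-i\omega(iz)$ shows that $\Re\omega(X+iy)$ increases to $c_0X$ as $y\to+\infty$. So $\Re\omega\le c_0X$ in the half-strip.

If $b=\pi$, then $D=\mathbb C$. By the Fourier expansion, $\int_0^\pi\Re\omega(X+iy)\sin X\,dX$ is a multiple of $\cosh y$. It strictly increases and is bounded above, which is impossible. So $b<\pi$, and there are points $p_n\in\partial D\cap U$ with $b\le\Re p_n<b+1/n$. If $b>0$, then $\Re\omega/\Re p\le c_0$ at the points $p_n-2/n$. If $b=0$, then $\Re\omega/\Re p\to\omega'(i\Im p_n)<c_0$ as $p\to i\Im p_n$ horizontally. In both cases $V^+\le c_0$.
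\end{proof}

The lemma gives the existence and uniqueness of $\hat p$.

\begin{lemma}[Contour shift]\label{lm-ac}
For $\hat v<v<V^+$ there is a Lipschitz function $Y>0$ on $[0,\pi]$ such that $iY(0)=\hat p$, the closed region $0\le y\le Y(X)$ lies in $D$, and $\Im\L$ strictly increases along the graph of $Y$.
\end{lemma}

\begin{proof}
Let $u=\Re\L$. In $D\cap U$ we have $\partial_yu=-\Im\L'<0$. Also $u>0$ on $(0,\pi]$ and on the line $X=\pi$, while $u<0$ near $\partial D\cap U$ because $v<V^+$. So an upward ray from $X\in(0,\pi]$ meets a zero of $u$ before it can leave $D$. Let $Y(X)$ be the smaller of $\Im\hat p$ and the height of the first such zero, if there is one.

By the implicit function theorem, $Y$ is locally Lipschitz on $(0,\pi]$. Near $X=0$, apply the same theorem to $u/X$. On the imaginary axis this function equals $v-\omega'(iy)$, which is positive below $\hat p$ and has a simple zero there. So $Y$ is Lipschitz on $[0,\pi]$ and $iY(0)=\hat p$. The derivative of $\Im\L$ in $X$ equals $\Im\L'>0$ on the horizontal parts of the graph, and $|\L'|^2/\Im\L'>0$ on the parts where $u=0$.
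\end{proof}

\subsection{Proof of the general Airy phenomenon (Theorem~\ref{th-airy})}\label{sec-ap}

Bounded $t$ gives only finitely many pairs $(x,t)$. So by compactness it suffices to treat large $t$ and $v$ near a fixed $v_0\in[0,v^+]$.

\emph{Case $v_0<\hat v$.} The phase has exactly two critical points $\pm\hat p$ on the circle, and both are non-degenerate. The stationary phase method gives
\[
\sqrt{\frac2{\pi t|\omega''(\hat p)|}}\,\cos\Big(\frac23t\theta^{3/2}-\frac\pi4\Big)a(\hat p)+O(t^{-3/2})
\]
uniformly in $v$. This agrees with the claim by \cite[(9.7.9)]{NIST}.

\emph{Case $v_0>\hat v$.} By periodicity, we may integrate over the graph from Lemma~\ref{lm-ac} for $v_0$ and its mirror image. There $|e^{it\L_{v_0}}|$ is maximal only at the non-degenerate saddle $\hat p(v_0)$, where the contour passes from one valley to the other. For $v$ near $v_0$, modify the contour inside a small disk so that it follows the steepest descent arc through $\hat p(v)$. The rest contributes exponentially less. Laplace's method \cite[Chap.~4]{Olver} gives, uniformly in $v$,
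\[
(2\pi t|\omega''(\hat p)|)^{-1/2}\,e^{-\frac23t|\theta|^{3/2}}\big(a(\hat p)+O(1/t)\big).
\]
This agrees with the claim by \cite[(9.7.5)]{NIST}.

\emph{Case $v_0=\hat v$.} We use the theorem of Chester, Friedman, and Ursell~\cite{CFU}: near $(p,v)=(0,\hat v)$ there is an analytic family of conformal maps $z=z_v(p)$ taking $\L_v$ to the form $z^3/3-\theta z+\mathrm{const}$. It is unique if $z_{\hat v}'(0)>0$, hence odd and real analytic, and the constant is zero. Put $F(z)=z^3/3-\theta z$ and $G(z)=a(p(z))p'(z)$. Comparing the critical values and second derivatives shows that $\theta$ is as in the theorem and $G(\sqrt\theta)=h\,a(\hat p)$.

Take a small $X_1>0$ and then a much smaller $y_1>0$. Put $p_1=X_1+iy_1$ and $z_1=z_v(p_1)$. Since $\L'_{\hat v}>0$ on $[X_1,\pi]$, we have $\Im\L_v\ge c$ on the segment $[p_1,\pi+iy_1]$ for $v$ near $\hat v$. So our integral equals
\[
\frac1{2\pi}\int_{-\bar z_1}^{z_1}G(z)e^{itF(z)}dz+O(e^{-ct}).
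\]
Join the endpoints by a horizontal segment at height $y_0=\sqrt{\max(-\theta,0)}$ and two vertical segments. Since $\Im F(X+iy)=y(X^2-y^2/3-\theta)$, on this path we have $|e^{itF}|\le E:=e^{-2ty_0^3/3}$. For $v$ close enough to $\hat v$, we also have $e^{-ct}=O(t^{-2}E)$.

As $G$ is even, we can write $G=G(\sqrt\theta)+F'G_1$ and $G_1'=c_1z+F'G_2$, where $c_1,G_1,G_2$ are analytic in $v$ as well. Integrate by parts twice, and extend the integrals of $e^{itF}$ and $ze^{itF}$ to infinity at a cost $O(e^{-ct})$. We obtain
\[
h\,a(\hat p)\,t^{-1/3}\Ai(-\theta t^{2/3})+O\big(t^{-5/3}|\Ai'(-\theta t^{2/3})|+t^{-2}E\big).
\]
For $\theta\ge0$ the error is $O(t^{-3/2})$, because $\Ai'(u)=O(1+|u|^{1/4})$. For $\theta\le0$, put $u=|\theta|t^{2/3}$. Then $\Ai(u)\ge cE(1+u)^{-1/4}$ and $|\Ai'(u)|\le C(1+u)^{1/2}\Ai(u)$. So the error is $O(t^{-4/3}\Ai(u))$, as required.\qed

\section{Gamma phenomenon}\label{sec-gamma}

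\subsection{General gamma phenomenon}

The symbol $\int_{-\infty}^{(0+)}$ denotes the integral over the lower bank of the negative axis, a small counterclockwise circle about $0$, and the upper bank.

\begin{theorem}\label{th-gamma}
Let $D\supset(-\infty,0]$ be a simply connected domain, symmetric in the real axis and contained in a horizontal strip. Let $a$ and $q$ be real analytic in $D$, with $a$ bounded on $(-\infty,0]$. Put $p(\omega)=\log\omega+q(\omega)$, and assume that $\Im p'<0$ in $D\cap H^+$. Let $\Lambda^+$ be the upper limit of $\Im p(\omega)/\Im\omega$ as the distance from $\omega\in D\cap H^+$ to $\partial D$ tends to zero. Put $V^+=1/\Lambda^+$ if $\Lambda^+>0$, and $V^+=+\infty$ otherwise. Put $V^-=1/p'(-\infty)$ if $p'(-\infty)<0$, and $V^-=-\infty$ otherwise.

Then for nonzero $v\in(V^-,V^+)$ the equation $p'(\omega)=1/v$ has a unique real solution $\hat\omega$ with the sign of $v$. For real $t>0$ and $x\ne0$ with $V^-<v^-\le v=x/t\le v^+<V^+$,
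\[
I:=\frac1{2\pi i}\int_{-\infty}^{(0+)}a(\omega)e^{\omega t-p(\omega)x}d\omega=\frac{(x/e)^x}{|x|\,\Gamma(x)}\cdot\frac{e^{\hat\omega t-p(\hat\omega)x}}{\sqrt{-p''(\hat\omega)}}\,\big(a(\hat\omega)+O(t^{-1})\big).
\]
\end{theorem}

This is \cite[Theorem~4]{KDSU} without bijectivity. The assumption that $a$, $a'$, $p''$ have finite limits at $-\infty$ is also weakened to the boundedness of $a$.

\subsection{Contour of descent}

Write $D\cap\R=(-\infty,\beta)$, $\omega=X+iy$, $\L=vp(\omega)-\omega$, and $u=\Im\L$. If $0<v<V^+$, then there is $\varepsilon>0$ such that
\begin{equation}\label{eq-eps}
u<0\quad\text{at all points of $D\cap H^+$ at distance less than $\varepsilon$ from }\partial D .
\end{equation}

\begin{lemma}[Derivative]\label{lm-gd}
We have $p''<0$ on $(-\infty,0)\cup(0,\beta)$, $p'(0\pm)=\pm\infty$, and $p'(\beta-)\le\Lambda^+$. For each $v\in(V^-,V^+)$, we have $\L'(-\infty)<0$.
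\end{lemma}

\begin{proof}
The first two claims are local. If $\beta<\infty$, the third one follows from $\Im p(X+iy)/y\to p'(X)$ as $y\to0$. If $\beta=\infty$, take the largest $b\ge0$ with $\{X>1,\ |y|<b\}\subset D$. By Lemma~\ref{lm-strip}, $\Im p\ge p'(+\infty)\,y$ in the upper half of this half-strip. Points of $\partial D$ come arbitrarily close to it, or to the ray $X>1$ if $b=0$. So $\Lambda^+\ge p'(+\infty)$, as at the end of the proof of Lemma~\ref{lm-ad}.

For $v\le0$, the last claim is the definition of $V^-$. Let $v>0$, and suppose that $c_0=p'(-\infty)\ge1/v$. Let $b<\infty$ be the supremum of the numbers $b'$ such that $D\supset\{X<-R,\ |y|<b'\}$ for some $R$. Since $u=\pi v$ on the upper bank of the negative axis, \eqref{eq-eps} gives $b\ge\varepsilon$. Apply Lemma~\ref{lm-strip} to $\log z+q(-z)$. At height $y=b-\varepsilon/2$ it gives
\[
u(X+iy)\to\pi v+(c_0v-1)y>0\qquad\text{as }X\to-\infty .
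\]
By \eqref{eq-eps}, $D$ then contains the $\varepsilon$-neighborhood of a leftward ray at this height. This contradicts the choice of $b$.
\end{proof}

The lemma gives the existence and uniqueness of $\hat\omega$. It also shows that $\Re\L\ge c|\omega|-C$ for $\omega\le-1$, uniformly in $v\in[v^-,v^+]$.

\begin{lemma}[Contour shift]\label{lm-gc}
For $0<v<V^+$, the contour can be deformed in $D$ to one that crosses $\R$ upwards at $\hat\omega$, follows the banks for $\omega\le-R$ with some large $R$, and on which $\Re\L$ is minimal only at $\hat\omega$.
\end{lemma}

\begin{proof}
Take $R$ with $\Re\L>\L(\hat\omega)$ on $(-\infty,-R]$. By \eqref{eq-eps}, the upward ray from $-R$ meets a first zero $-R+iy_1$ of $u$ before it leaves $D$. For $0<y\le y_1$, let $X(y)$ be the smaller of $\hat\omega$ and the abscissa of the first zero of $u$ on the rightward ray from $-R+iy$, if there is one. Again, such a zero occurs before the ray can leave $D$.

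Since $\partial_Xu=\Im\L'<0$, the function $X(y)$ is locally Lipschitz, and $X(y_1)=-R$. Near $y=0$, argue with $u/y$ as in Lemma~\ref{lm-ac}: it equals $\L'$ on $(0,\beta)$, and $\L'$ is positive on $(0,\hat\omega)$ with a simple zero at $\hat\omega$. So $X(y)$ is Lipschitz and $X(0)=\hat\omega$.

Along the graph, the derivative of $\Re\L$ in $y$ equals $-\Im\L'>0$ on the vertical parts, and $-|\L'|^2/\Im\L'>0$ on the parts where $u=0$. From $-R+iy_1$, go straight down to $-R$. On this segment $\Re\L\ge\Re\L(-R)$, because $\partial_y\Re\L>0$. Finally, add the mirror image.
\end{proof}

\subsection{Proof of the general gamma phenomenon (Theorem~\ref{th-gamma})}

Put $\Delta=v\log(\hat\omega/v)+vq(\hat\omega)-\hat\omega+v$ and $d=|v|\sqrt{-p''(\hat\omega)}$. Both are continuous in $v$, with the values $0$ and $1$ at $v=0$. The claim takes the form
\begin{equation}\label{eq-gclaim}
I=\frac{t^{x-1}e^{-t\Delta}}{d\,\Gamma(x)}\big(a(\hat\omega)+O(1/t)\big).
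\end{equation}

First let $t$, and hence $x$, be bounded. The integral over a fixed small circle is entire in $x$ and vanishes at $x=0,-1,\dots$, so it is $O(1/|\Gamma(x)|)$. The banks contribute $O(|\sin\pi x|/t)$. This gives \eqref{eq-gclaim}, since $|x\log t|$ is bounded. It remains to treat large $t$ and $v$ near a fixed $v_0\in[v^-,v^+]$.

\emph{Case $v_0>0$.} Use Lemma~\ref{lm-gc} and Laplace's method as in Sec.~\ref{sec-ap}. We get
\[
I=(-2\pi xp''(\hat\omega))^{-1/2}e^{-t\L(\hat\omega)}\big(a(\hat\omega)+O(1/t)\big),
\]
and Stirling's formula gives the claim.

\emph{Case $v_0<0$.} Collapsing the contour gives $I=\pi^{-1}\sin(\pi x)\int_{-\infty}^0a\,e^{-t\Re\L}d\omega$. The function $\Re\L$ is strictly convex, with minimum at $\hat\omega$. The claim follows from Laplace's method, the reflection formula, and Stirling's formula.

\emph{Case $v_0=0$.} We first bring $\L$ to Bleistein's normal form~\cite{Bleistein} locally. Look for $z=\omega e^{vw(\omega,v)}$ with $\L=v\log z-z+v\delta(v)$. This means that
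\[
(v-\omega)\,w=K_w(\omega,v)-\delta(v),\qquad\text{where}\quad K_w=q(\omega)+\omega\,\frac{e^{vw}-1-vw}{v}.
\]
So we need a fixed point of the map $w\mapsto(K_w(\omega,v)-K_w(v,v))/(v-\omega)$ on bounded analytic functions in the bidisk $|\omega|<r$, $|v|<r/2$. The difference quotient has norm at most $4/r$, and the term with $q$ contributes $O(1)$ as $r\to0$. On any fixed ball, the other term of $K_w$ and its Lipschitz constant are $O(r^2)$. So for small $r$ the map is a contraction of a suitable ball, and its fixed point is real analytic. For small $v$, the map $\omega\mapsto z$ is close to the identity. Differentiating, we find $z(\hat\omega)=v$, $v\delta=\Delta$, and $z'(\hat\omega)=d$.

Let $\gamma$ be the circle $|z|=r/4$, starting and ending at $-r/4$. Put $G(z)=a(\omega(z))\,\omega'(z)$, so that $G(v)=a(\hat\omega)/d$. For small $|v|$, the banks outside $\gamma$ contribute $O(|\sin\pi x|e^{-ct})$ to $I$, with $c$ independent of $v$. Write $G=G(v)+(1-v/z)H$, where $H$ is analytic, and note that $(1-v/z)z^{-x}e^{tz}=t^{-1}(z^{-x}e^{tz})'$. Integration by parts and Hankel's formula give, as in \cite[Sec.~4.3]{KDSU},
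\[
e^{t\Delta}I=G(v)\frac{t^{x-1}}{\Gamma(x)}-\frac1{2\pi it}\int_\gamma H'(z)z^{-x}e^{tz}dz+O\big(|\sin\pi x|\,e^{-ct}\big).
\]
Put $B=t^{x-1}/|\Gamma(x)|$. We show that the integral is $O(B)$ and the last term is $O(B/t)$.

If $x\le1/2$, then $B=\pi^{-1}|\sin\pi x|\int_0^\infty z^{-x}e^{-tz}dz$. Collapsing $\gamma$ onto the cut gives the first bound. By Stirling's formula, $B\ge c\,|\sin\pi x|\,t^{-1}e^{-t|v|\log(e/|v|)}$, which gives the second bound for small $|v|$.

If $x>1/2$, then $B$ has order $v^{1-x}e^x/\sqrt x\ge c/t$, which gives the second bound. Shrink $\gamma$ to the circle $|z|=v$ and the two banks. The circle contributes $O(v^{1-x}\int_{-\pi}^\pi e^{x\cos\varphi}d\varphi)=O(B)$, and the banks contribute $O(v^{1-x}e^{-x}/x)=O(B)$. This proves \eqref{eq-gclaim}.\qed

\subsection{Conclusions and future work}

The wave function now has an approximation with error factor $(x+t)^{-2}$ and an absolute constant for every mass, and the general theorems of \cite{KDSU} need only a sign condition on the derivative. We have not computed the constant $C$ or the higher-order terms. We also use two main terms rather than one. Proposition~\ref{pr-sharp} shows that $\Psi_k$ alone cannot give this error factor, but it does not exclude some other single main term.

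\appendix
\section{Elementary estimates}\label{app}

The Liouville transformation \cite[Chap.~6]{Olver} says that if $w''=(P+R)w$, then $\phi=P^{1/4}w$, as a function of $\xi=\int\sqrt P$, satisfies
\begin{equation}\label{eq-psi}
\phi''=(1+\psi)\phi,\qquad\psi=\frac1P\Big(R+\frac14(\log P)''-\frac1{16}(\log P)'^{\,2}\Big).
\end{equation}
The next lemma is a standard form of the Liouville--Green estimate. For paths going to the left, replace $\xi$ with $-\xi$.

\begin{lemma}\label{lm-LG}
Let $\gamma$ be an infinite path, parametrized by arc length, with $\Re\gamma'\ge1/2$. Let $\psi$ be analytic along $\gamma$, with $|\psi|\le\epsilon\le1/8$ and $V=\int_\gamma|\psi|\,|d\xi|<\infty$. Then a nonzero solution of $\phi''=(1+\psi)\phi$ that is bounded on $\gamma$ has no zeros there, and $\chi=\phi'/\phi+1$ satisfies $|\chi|\le2\epsilon$ and $\int_\gamma|\chi|\,|d\xi|\le2V$.
\end{lemma}

\begin{proof}
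The Riccati equation $\chi'=2\chi+\psi-\chi^2$ follows from
\[
\chi(\xi)=\int_\xi^\infty e^{2(\xi-\xi_1)}(\chi^2-\psi)\,d\xi_1 .
\]
The integral operator has norm at most $1$ in both $L^\infty$ and $L^1$. So the iterations starting from $0$ converge in the ball $|\chi|\le2\epsilon$ and keep the bound $2V$ in $L^1$. The solution $\exp\int(\chi-1)$ decays together with its derivative. Its Wronskian with any bounded solution tends to zero, so the two are proportional.
\end{proof}

\begin{lemma}\label{lm-coef}
Suppose that at some point $[f_+,f_-]=[g_+,g_-]\ne0$, and both $f_\pm'/f_\pm$ and $g_\pm'/g_\pm$ equal $\mp\Lambda+d+O(1/|\Lambda|)$, where $d=O(1)$ and $\Lambda\in\mathbb C$ is large enough. Then $R_\pm=f_\pm/g_\pm$ satisfy $R_+R_-=1+O(|\Lambda|^{-2})$. If also $R_-=1+O(1/|\Lambda|)$, then the matrix $T$ taking $(g_\pm,g_\pm')$ to $(f_\pm,f_\pm')$ is $O(|\Lambda|)$, and its first row satisfies $\A=1+O(|\Lambda|^{-2})$ and $\B=O(|\Lambda|^{-2})$.
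\end{lemma}

\begin{proof}
Put $z_\pm=f_\pm'/f_\pm$ and $y_\pm=g_\pm'/g_\pm$. The equality of Wronskians gives $R_+R_-=(y_--y_+)/(z_--z_+)$, which proves the first claim. Under the additional assumption, it follows that $R_++R_-=2+O(|\Lambda|^{-2})$. From $R_\pm=\A+\B y_\pm$ we get
\[
\B=\frac{R_--R_+}{y_--y_+},\qquad\A=\frac{R_++R_-}2-\B\,\frac{y_++y_-}2 ,
\]
and the bounds follow. For the second row, replace $R_\pm$ with $R_\pm z_\pm=O(|\Lambda|)$.
\end{proof}

\begin{lemma}\label{lm-strip}
Let $f$ be real analytic in $\{\Re z>R,\ |\Im z|<b\}$, and let $\Im f'$ have a constant sign for $\Im z>0$. Then for $0<y<b$, the value $\Im f(X+iy)$ tends monotonically to $f'(+\infty)\,y$ as $X\to+\infty$. The limit may be infinite.
\end{lemma}

\begin{proof}
Assume that the sign is positive. The harmonic functions $\Im f(z+X)$ increase with $X$ for $\Im z>0$. By Harnack's theorem, they tend either to $+\infty$ or to a harmonic function of $\Im z$ alone, say $c_0+c_1\Im z$. For $0<r<b$ and large $X$, the Taylor expansion gives
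\[
f'(X)=\frac2{\pi r}\int_0^\pi\Im f(X+re^{i\varphi})\sin\varphi\,d\varphi .
\]
By monotone convergence, $f'(+\infty)=+\infty$ in the first case, and $f'(+\infty)=c_1+4c_0/(\pi r)$ in the second. Since $r$ is arbitrary, $c_0=0$.
\end{proof}

\end{document}
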